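\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}
\newcommand{\ul}{\underline\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Diffusion of knowledge and the selection of the balanced growth path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lucas-Moll mean-field game of economic growth when learning is efficient enough for balanced growth paths to exist. There is then a continuum of such paths. Achdou, Buera, Lasry, Lions and Moll conjectured that the dynamics selects a critical one. We prove this under an explicit lower bound on the discount rate. The Nash equilibrium is unique on every finite or infinite horizon. The possible growth rates form an interval, each rate carries exactly one balanced growth path, and the slowest path is the only critical one. An economy whose initial knowledge is bounded converges to the critical path, regardless of the terminal condition. A sufficiently fat Pareto tail leads instead to the path with the same tail. The proofs rest on a comparison principle for the full forward-backward system: the equilibrium preserves the hazard rate order.
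\end{abstract}

\section{Introduction and main results}

In the growth model of Lucas and Moll~\cite{LM}, an agent with log-productivity $x$ spends a fraction $s$ of its time searching and the rest producing. It meets other agents at the rate $\alpha(s)$ and adopts their knowledge when it is better than its own. We include Brownian innovation, as in~\cite{ABLLM}, and use the derivative formulation of~\cite{BNRR,PR}. The Nash equilibria are then described by
\be\label{sys}
\begin{aligned}
&F_t=\kappa F_{xx}+F\int_{-\infty}^x\alpha(s(t,\xi))(-F_\xi)(t,\xi)\,d\xi,\\
&w_t+\kappa w_{xx}+2\kappa w_x+(\rho-\kappa)(1-s-w)-\alpha(s)wF=0,
\end{aligned}
\ee
together with the optimality condition
\be\label{opt}
s=s_m(I),\qquad I(t,x)=\frac{e^{-x}}{\rho-\kappa}\int_x^\infty e^\xi w(t,\xi)F(t,\xi)\,d\xi .
\ee
Here, $\kappa>0$ is the innovation rate, $\rho>\kappa$ is the discount rate, $F(t,x)$ is the fraction of agents above $x$, and $e^xw/(\rho-\kappa)$ is the $x$-derivative of the value function. The search function satisfies
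\be
\alpha\in C[0,1]\cap C^2(0,1],\quad \alpha(0)=0,\quad \alpha'(0^+)=+\infty,\quad \alpha'>0\hbox{ and }\alpha''<0\hbox{ on }(0,1],
\ee
and we write $\alpha_1=\alpha(1)$. The number $s_m(I)$ maximizes $1-s+\alpha(s)I$ over $[0,1]$. Thus, $s_m(I)=1$ for $I\ge I_c:=1/\alpha'(1)$, and $\alpha'(s_m(I))=1/I$ for $0<I<I_c$.

Let $\cP$ be the set of functions $F(x)=\nu((x,\infty))$, where $\nu$ is a probability measure with a finite mean productivity $\int e^xd\nu=\int e^xFdx$. A solution on a time interval is a pair $(F,w)$ such that $F(t,\cdot)\in\cP$, the function $w$ is bounded, (\ref{opt}) holds, and the equations for $F_x$ and $w$ hold in the Duhamel sense. We prescribe $F(0,\cdot)=F_0\in\cP$ and a horizon $T\in(0,\infty]$. When $T<\infty$, we also prescribe a measurable terminal condition $0\le w_T\le1$. The position of the economy is measured by
\be
X(t)=\log\int_\Rm e^xF(t,x)\,dx,
\ee
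so that $\dot X$ is the growth rate of the mean productivity.

\subsection{Traveling waves and the selection problem}

A balanced growth path, or traveling wave, is a solution that depends only on $x-ct$. We always normalize it by $X(0)=0$. It is called critical if
\be\label{crit}
c=2\sqrt{\kappa a},\qquad a=\int_\Rm\alpha(s)(-F_x)\,dx.
\ee
For a constant $\alpha$, the first equation in (\ref{sys}) is the Fisher-KPP equation, and (\ref{crit}) is the speed selected by steep initial data~\cite{Bramson,Luttmer}. The conjecture of~\cite{ABLLM}, see also the discussion in~\cite{PR}, is that a critical wave describes the long run of the coupled system as well.

The existence part of the conjecture is known. Papanicolaou, Ryzhik and Velcheva~\cite{PRV} constructed a critical wave for $\alpha(s)=\alpha_1\sqrt s$ with $\alpha_1$ and $\rho$ large. Porretta and Rossi~\cite{PR} did so for general $\alpha$ with $\alpha_1>\kappa$. They also showed that every wave has $2\kappa<c<\kappa+\alpha_1$, and that all speeds in $[2\sqrt{\kappa\alpha_1},\kappa+\alpha_1)$ occur. They left open the uniqueness of the critical wave and the existence of waves with the intermediate speeds. It is conjectured in~\cite{BNRR,PRV} that the speeds form an interval.

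Less is known about the dynamics. For $\kappa=0$, Burger, Lorz and Wolfram~\cite{BLW1,BLW2} obtained local in time well-posedness and balanced growth paths. Whether the finite horizon solutions converge as $T\to\infty$ is asked in~\cite{PRV}. Berestycki, Novikov, Roquejoffre and Ryzhik~\cite{BNRR} found the spreading speeds for $\alpha(s)=\alpha_1\sqrt s$ with $\alpha_1<\kappa$, when there are no waves and almost nobody produces. They state the long time behavior for $\alpha_1>\kappa$ as an open problem, and announce a forthcoming paper with some results on it, which we have not seen. We know of no earlier proof of convergence to a wave for the coupled system.

\subsection{Selection of the growth rate}

Our standing assumption is
\be\label{H}
\rho>\kappa+\frac gm,\qquad g:=\sup_{0<s\le1}\frac{\alpha'(s)^2}{|\alpha''(s)|},\qquad m:=\inf_{0<s\le1}\Big(1-s+\frac{\alpha'(s)}{|\alpha''(s)|}\Big).
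\ee
For the search functions $\alpha(s)=\alpha_1s^k$, $0<k<1$, of Lucas and Moll, we have $m=1$, and (\ref{H}) reads
\be\label{Hk}
\rho>\kappa+\frac{k}{1-k}\,\alpha_1 .
\ee
To put this in perspective, a wave has a finite value function only if $c<\rho$, see~\cite{PR}. Hence, when $\alpha_1>\kappa$, the value can be finite for all $F_0\in\cP$ only if $\rho\ge\kappa+\alpha_1$. For $k\le1/2$, condition (\ref{Hk}) covers this whole range, except for its endpoint when $k=1/2$.

We write $F_1\preceq F_2$ if $F_1(x)F_2(x')\ge F_1(x')F_2(x)$ for all $x<x'$. This is the hazard rate order~\cite{SS}. For positive functions it says that $F_2/F_1$ is nondecreasing, and it always implies $F_1\le F_2$. Our first result holds for all $\alpha_1>0$.

\begin{thm}\label{thm-comp}
Assume (\ref{H}). For every $F_0\in\cP$, $T\in(0,\infty]$ and $w_T$, the system (\ref{sys})-(\ref{opt}) has exactly one solution. If two solutions have the same $T$ and $w_T$, and $F_1(0,\cdot)\preceq F_2(0,\cdot)$, then
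\be\label{order}
F_1(t,\cdot)\preceq F_2(t,\cdot),\qquad I_1\le I_2,\qquad w_1\ge w_2,\qquad\hbox{for all }0\le t<T.
\ee
As $T\to\infty$, the finite horizon solutions converge to the infinite horizon solution, locally uniformly in $(0,\infty)\times\Rm$, for any choice of the terminal conditions.
\end{thm}

The second result lists all balanced growth paths.

\begin{thm}\label{thm-waves}
Assume (\ref{H}) and $\alpha_1>\kappa$. There is $c_*\in(2\kappa,2\sqrt{\kappa\alpha_1})$ with the following properties.\\
(1) A traveling wave $(F_c,w_c)$ of speed $c$ exists if and only if $c_*\le c<\kappa+\alpha_1$, and it is unique.\\
(2) The wave is critical if and only if $c=c_*$.\\
(3) The function $-F_c'/F_c$ increases to a limit $\ell(c)$. The map $c\mapsto\ell(c)$ is a decreasing homeomorphism of $[c_*,\kappa+\alpha_1)$ onto $(1,\ell_*]$, where $\ell_*=c_*/(2\kappa)$.
\end{thm}

We say that $F_0\in\cP$ has the tail exponent $\gamma\in(1,\infty]$ if
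\be\label{tail}
\lim_{x\to+\infty}\frac{F_0(x+h)}{F_0(x)}=e^{-\gamma h}\quad\hbox{for all }h>0,
\ee
with the convention $0/0=0$. Bounded and log-normal productivity distributions have $\gamma=\infty$, while a finite $\gamma$ is a Pareto exponent. Our main result is the following.

\begin{thm}\label{thm-main}
Assume (\ref{H}) and $\alpha_1>\kappa$, and let $F_0$ have the tail exponent $\gamma$. If $\gamma\ge\ell_*$, set $c=c_*$. If $\gamma<\ell_*$, define $c$ by $\ell(c)=\gamma$. Let $s_c$ be the strategy of the wave of speed $c$. Then, for every $\eps>0$, there is $t_\eps$, independent of $T\in(0,\infty]$ and of $w_T$, such that
\be
|\dot X(t)-c|+\sup_{y\in\Rm}|F(t,X(t)+y)-F_c(y)|+\sup_{y\in\Rm}|s(t,X(t)+y)-s_c(y)|\le\eps
\ee
for all $t_\eps\le t\le T-t_\eps$.
\end{thm}

In particular, for the initial and terminal conditions of~\cite{BNRR}, the economy converges to the unique critical balanced growth path. Its median and learning fronts both move with the asymptotic speed $c_*$, and their distance has a finite limit. We do not treat the discount rates $\kappa<\rho\le\kappa+g/m$, nor the lower order terms in $X(t)=c_*t+o(t)$.

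Let us explain the mechanism. The nonlocal term destroys the usual comparison principle for $F$. However, the hazard rate $\lambda=-F_x/F$ solves a damped Burgers equation
\be
\lambda_t=\kappa\lambda_{xx}-2\kappa\lambda\lambda_x-\alpha(s)F\lambda ,
\ee
and this equation is monotone: a smaller $\lambda$ gives a larger $F$, and hence more damping. The backward equation works against this monotonicity. Better prospects for learning in the future lower $w$, and so lower the incentive $I$ to learn today. The main step is to show that under (\ref{H}) this indirect effect never outweighs the direct effect of $F$ on $I$. Order methods have been used for submodular mean-field games~\cite{DFFN}, where they rely on a monotone best response. We compare only equilibria, and do not need that property.

Theorem~\ref{thm-comp} turns the infinite horizon problem into a monotone forward evolution. We study it with barriers in the spirit of Fife and McLeod~\cite{FM}, and with the sliding method~\cite{BN}, in the form used by Berestycki and Hamel~\cite{BH} for transition fronts. The additional difficulty is that neither the speed nor the tail exponent of the limit is known in advance.

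{\bf Organization of the paper.} Section~\ref{sec:basic} contains the existence proof and the basic estimates. Theorem~\ref{thm-comp} is proved in Section~\ref{sec:comp}. Section~\ref{sec:tight} shows that the long time limits of solutions are fronts of a bounded width, and Section~\ref{sec:liouville} proves a Liouville theorem for such fronts. Theorems~\ref{thm-waves} and~\ref{thm-main} follow in Section~\ref{sec:select}. The appendix contains two facts about the heat equation.

\section{Basic properties of the solutions}\label{sec:basic}

Replacing $(t,\alpha,\rho,I)$ by $(\kappa t,\alpha/\kappa,\rho/\kappa,\kappa I)$, we assume from now on that $\kappa=1$. We set $r=\rho-1$, $\phi=\alpha\circ s_m$, and
\[
f=-F_x,\quad A=\alpha(s),\quad B=AF,\quad G=\int_{-\infty}^xAf\,d\xi,\quad a(t)=G(t,+\infty),
\]
\[
v=\frac{e^xw}{r},\qquad K=e^xI=\int_x^\infty vF\,d\xi .
\]
The function $K$ is the expected gain from a meeting. In this notation, (\ref{sys}) gives
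\be\label{eqs}
F_t=F_{xx}+GF,\qquad f_t=f_{xx}+(G-B)f,\qquad v_t+v_{xx}-(\rho+B)v+e^x(1-s)=0.
\ee
For $0<I<I_c$, we have $s_m'=\alpha'^2/|\alpha''|$ and $\phi'=s_m'/I$. Therefore,
\be\label{lip}
0\le s_m(I_2)-s_m(I_1)\le g(I_2-I_1),\qquad 0\le\phi(I_2)-\phi(I_1)\le g\log\frac{I_2}{I_1},\qquad 0<I_1\le I_2,
\ee
and
\be\label{mbound}
1-s_m(I)+Is_m'(I)\ge m,\qquad 0<I<I_c.
\ee
Letting $I\to0$ shows that $m\le1$, so (\ref{H}) gives $g<mr\le r$.

\subsection{Existence of solutions}\label{sec:exist}

A strategy is a measurable function $s(t,x)\in[0,1]$. For a given strategy, we write the equation for $f$ as
\[
f_t-f_{xx}+\alpha_1f=(\alpha_1+G-B)f.
\]
On probability densities, the right side is nonnegative, has mass $\alpha_1$, and is Lipschitz in $L^1$. The contraction principle thus gives a unique solution for any initial probability measure $f_0$. By Gronwall's lemma, $f(t,\cdot)\in L^1$ depends continuously, for $t>0$, on $f_0$ under weak convergence and on $s$ under a.e.\ convergence. As $|G-B|\le\alpha_1$, we have
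\be\label{heat}
e^{-\alpha_1t}e^{t\Delta}f_0\le f(t,\cdot)\le e^{\alpha_1t}e^{t\Delta}f_0 .
\ee
In particular, $f>0$ for $t>0$, $f\le C$ for $t\ge1$, and $t\mapsto e^xF(t,x)$ is continuous in $L^1$.

Given $s$ and $F$, the equation for $w$ is linear. Since $r>0$, it has a unique bounded solution, also when $T=\infty$, and $0\le w\le1$. We say that $s$ generates $(F,v)$.

The strategies form a closed convex subset of $L^1((0,T)\times\Rm;e^{-t-|x|}dtdx)$. The generated functions $F$ and $w$ obey uniform interior H\"older bounds, and (\ref{heat}) gives a common integrable majorant for $vF$. Hence, the map $s\mapsto s_m(I)$ is continuous and has a relatively compact range. Schauder's theorem provides a solution to (\ref{sys})-(\ref{opt}). By the same compactness, any sequence of solutions with $T\to\infty$ has a subsequence that converges to an infinite horizon solution.

For a solution, $K$ is positive and $C^1$ for $0<t<T$, by (\ref{wlow}) and Lemma~\ref{lem-K} below. Thus, $G$ and $B$ are locally H\"older continuous, and $f$ and $v$ are classical solutions. The functions $I$, $s$, $A$ and $B$ are nonincreasing in $x$.

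\subsection{The hazard rate}

For any strategy, the hazard rate $\lambda=f/F$ satisfies
\be\label{haz}
\lambda_t=\lambda_{xx}-2\lambda\lambda_x-B\lambda,\qquad F(t,x)=\exp\Big(-\int_{-\infty}^x\lambda(t,\xi)\,d\xi\Big),
\ee
for $t>0$. The relation $F_1\preceq F_2$ means that $\lambda_1\ge\lambda_2$. We will use the following case of the basic composition formula~\cite{Karlin}: convolution with a log-concave kernel preserves the relation $\preceq$ between nonnegative functions.

\begin{lem}\label{lem-haz}
Let $F_1$ and $F_2$ be generated by arbitrary strategies, with $F_1(0,\cdot)\preceq F_2(0,\cdot)$. Then,
\be
d(t):=\int_\Rm(\lambda_2-\lambda_1)_+\,dx\le\int_0^te^{\alpha_1(t-\tau)}\|(A_1-A_2)_+(\tau,\cdot)\|_\infty\,d\tau .
\ee
In particular, if $s_1\le s_2$, then $F_1(t,\cdot)\preceq F_2(t,\cdot)$ for all $t$.
\end{lem}
{\bf Proof.} We convolve both initial conditions with the log-concave density $k_n(x)=ne^{-nx}(1+e^{-nx})^{-2}$. This keeps them ordered. It also makes $\lambda_j(0,\cdot)\le n$, because $|k_n'|\le nk_n$. This bound persists, as $W=f_j-nF_j$ obeys $W_t\le W_{xx}+G_jW$. By the continuous dependence and Fatou's lemma, it suffices to consider such data.

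By (\ref{haz}) and Kato's inequality, $u=(\lambda_2-\lambda_1)_+$ satisfies
\[
u_t\le u_{xx}-\big((\lambda_1+\lambda_2)u\big)_x+\lambda_1(B_1-B_2)_+,\qquad u(0,\cdot)=0 .
\]
The last term is at most $\alpha_1f_1$. Testing against $1/\cosh(\delta x)$ and letting $\delta\to0$, we get
\[
d(t)\le\int_0^t\!\int_\Rm\lambda_1(B_1-B_2)_+\,dx\,d\tau<\infty.
\]
Since $F_2/F_1\ge e^{-d}\ge1-d$, we have
\[
\lambda_1(B_1-B_2)_+=f_1\big(A_1-A_2F_2/F_1\big)_+\le f_1\big[(A_1-A_2)_++\alpha_1d\big].
\]
Gronwall's lemma finishes the proof.~$\Box$

Taking $s_1=0$, we see that $\lambda(t+\tau,\cdot)$ is at most the hazard rate of $e^{\tau\Delta}F(t,\cdot)$. Lemma~\ref{lem-ham} then shows that
\be\label{fan}
\lambda(t+\tau,x)\le\frac{(x-x')_+}{2\tau}+\frac{C_\vartheta}{\sqrt\tau}\qquad\hbox{whenever }F(t,x')\ge\vartheta>0 .
\ee

\subsection{Bounds relative to the mean productivity}

For any strategy, the definition of $X$ and (\ref{eqs}) give
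\be\label{X}
F\le e^{X-x},\qquad I\le\frac{e^{X-x}}{r},\qquad \dot X=1+\int_\Rm Ge^{x-X}F\,dx\in[1,1+a(t)]\subset[1,1+\alpha_1].
\ee
For a solution, it follows that $s\le1/2$ for $x\ge X(t)+C$. The Duhamel formula for $w$ then gives $w>0$ for $t<T$. Applying it on $[t,t+1]$, where $X$ moves by at most $1+\alpha_1$, we obtain
\be\label{wlow}
w(t,x)\ge\underline w(x-X(t)),\qquad t\le T-1,
\ee
with a positive increasing function $\underline w$ that depends only on $\alpha$ and $\rho$. Next, as $F\le1$, we have
\be\label{half}
\int_{X-1}^\infty e^{x-X}F\,dx\ge1-e^{-1}>\frac12 .
\ee
Hence, $I\ge\underline w(-1)e^{X-x}/(2r)$ for $x\le X-1$. There is thus $R_0\ge1$, depending only on $\alpha$ and $\rho$, such that
\be\label{sat}
A(t,x)=\alpha_1\quad\hbox{for }x\le X(t)-R_0,\ t\le T-1 .
\ee

\section{The comparison principle}\label{sec:comp}

In this section we prove Theorem~\ref{thm-comp}, by a maximum principle for the gain $K$. We regard $K(t,\cdot)$ as a continuous function on $[-\infty,+\infty]$.

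\subsection{The evolution of the gain from a meeting}

For functions $F$, $v$ and $s$ of $x$ alone, we set
\be\label{Sigma}
\Sigma[F,v,s](x)=\int_x^\infty\big[e^\xi(1-s)-(G+B)v\big]F\,d\xi ,
\ee
with $G$ and $B$ computed from $F$ and $s$. When $v\ge0$, this quantity is nonincreasing in $s$.

\begin{lem}\label{lem-K}
If $(F,v)$ is generated by a strategy $s$ that is continuous for $0<t<T$, then
\be\label{Keq}
K_t+K_{xx}+2\lambda K_x-\rho K+\Sigma[F,v,s]=0,\qquad 0<t<T .
\ee
At $x=-\infty$, the same identity holds without the two terms that contain $x$-derivatives.
\end{lem}
{\bf Proof.} By (\ref{eqs}), we have
\[
(vF)_t=(vF_x-v_xF)_x+(\rho+G+B)vF-e^x(1-s)F.
\]
We integrate over $(x,\infty)$ and use the identity $v_xF-vF_x=-K_{xx}-2\lambda K_x$. There is no flux at $\pm\infty$, since $e^xF$ and $e^xf$ are integrable and $|v|+|v_x|\le Ce^x$, locally uniformly in $t$. All the terms obtained are continuous in $t$, so the identity holds pointwise.~$\Box$

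\subsection{An inequality at a touching point}

The next lemma is the key step. It does not involve time.

\begin{lem}\label{lem-touch}
Let $F_1\preceq F_2$ be in $\cP$ and have positive continuous densities. Let $v_1,v_2$ be continuous, with $v_1>0$ and $0\le v_2\le v_1\le e^x/r$. Given $\eps\ge0$, set
\[
K_1=\int_x^\infty v_1F_1\,d\xi,\qquad K_2=\eps+\int_x^\infty v_2F_2\,d\xi,\qquad s_j=s_m(e^{-x}K_j),\qquad a_j=\int_\Rm\alpha(s_j)f_j\,d\xi .
\]
Suppose that $K_1\le K_2$, with equality at some $x_0\in[-\infty,\infty)$. Then,
\be\label{key}
\Sigma[F_2,v_2,s_2](x_0)-\Sigma[F_1,v_1,s_1](x_0)\ge(a_2-g)\eps .
\ee
\end{lem}
{\bf Proof.} {\bf Step 1. A formula for $\Sigma$.} Let $p_j=e^x(1-s_j)$ be the production of an agent. The definition of $s_m$ gives $e^xs_j'=K_jA_j'$, so that $p_j'=p_j-K_jA_j'$. We also have $(G_j+B_j)'=A_j'F_j$ and $v_jF_j=-K_j'$. An integration by parts in (\ref{Sigma}) gives
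\[
\begin{aligned}
\Sigma[F_j,v_j,s_j](x_0)&=\int_{x_0}^\infty p_j'F_j\,d\xi-(G_j+B_j)(x_0)K_j(x_0)+a_jK_j(+\infty)\\
&=\int_\Rm\psi_jf_j\,d\xi+a_jK_j(+\infty),
\end{aligned}
\]
where
\[
\psi_j(\xi)=p_j(\max(\xi,x_0))-p_j(x_0)-K_j(x_0)A_j(\min(\xi,x_0)).
\]
Here, $p_j(-\infty)=0$ and $A_j(-\infty)=\alpha_1$. The functions $\psi_j$ are nondecreasing, and the left side of (\ref{key}) equals
\be\label{split}
a_2\eps+\int_\Rm\psi_1'(F_2-F_1)\,d\xi-\int_\Rm(\psi_1-\psi_2)f_2\,d\xi .
\ee

{\bf Step 2. The gain from the better distribution.} Define $\eta$ by $e^{-\eta}K_1(\eta)=I_c$, and set
\[
\bar x=\max(x_0,\eta),\qquad \Psi(x)=\int_x^\infty v_1(F_2-F_1)\,d\xi .
\]
The function $I_1=e^{-x}K_1$ satisfies $-I_1'\ge I_1$. By (\ref{mbound}), we have $\psi_1'=p_1'\ge me^\xi\ge mrv_1$ for $\xi>\bar x$. Hence, the first integral in (\ref{split}) is at least $mr\Psi(\bar x)$.

{\bf Step 3. The loss from the additional search.} We claim that
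\be\label{loss}
\psi_1-\psi_2\le g\big(\eps+\Psi(\bar x)\big)\quad\hbox{on }\Rm.
\ee
As $v_2\le v_1$, we have $0\le K_2-K_1\le\eps+\Psi$. The values $K_j(x_0)$, $p_j(x_0)$ and $A_j(x_0)$ do not depend on $j$. There are three cases.

If $\xi\le\eta$, then $s_1(\xi)=s_2(\xi)=1$, and $\psi_1(\xi)=\psi_2(\xi)$.

If $\xi\ge\bar x$, then (\ref{lip}) and the monotonicity of $\Psi$ give
\[
\psi_1-\psi_2=e^\xi(s_2-s_1)\le g(K_2-K_1)(\xi)\le g(\eps+\Psi(\bar x)).
\]

Finally, if $\eta<\xi<x_0$, then $\bar x=x_0$, and (\ref{lip}) gives
\[
\psi_1-\psi_2=K_1(x_0)(A_2-A_1)(\xi)\le gK_1(x_0)\frac{\eps+\Psi(\xi)}{K_1(\xi)} .
\]
Here, $K_1(x_0)\le K_1(\xi)$. The ratio $\Psi(\xi)/K_1(\xi)$ is the average over $(\xi,\infty)$ of the nondecreasing function $F_2/F_1-1$, with the weight $v_1F_1$. It is therefore at most $\Psi(x_0)/K_1(x_0)$. This proves (\ref{loss}).

Since $f_2$ is a probability density and $mr\ge g$, (\ref{key}) follows from (\ref{split}).~$\Box$

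\subsection{Proof of Theorem~\ref{thm-comp}}

It suffices to prove (\ref{order}). Indeed, (\ref{order}) implies uniqueness, and the rest then follows from Section~\ref{sec:exist}.

Let $(\tilde F,\tilde v)$ be generated by the strategy $\tilde s=\max(s_1,s_2)$, with the initial condition $F_2(0,\cdot)$ and the common terminal condition. Lemma~\ref{lem-haz} gives $F_j\preceq\tilde F$ for $j=1,2$. Thus, $\tilde B\ge B_j$, and the maximum principle for the last equation in (\ref{eqs}) gives $\tilde v\le v_j$. We will show that the continuous function
\[
\eps(t)=\max_{j=1,2}\ \max_{x\in[-\infty,+\infty]}(K_j-\tilde K)(t,x)\ge0
\]
vanishes identically.

Suppose that $\eps(t)>0$ for some $0<t<T$. The maximum is then attained at some $j$ and $x_0<+\infty$. The strategy $\hat s=s_m(e^{-x}(\tilde K+\eps))$ satisfies $\hat s\ge\tilde s$. We apply Lemma~\ref{lem-touch} to the pairs $(F_j,v_j)$ and $(\tilde F,\tilde v)$, and find that, at $x_0$,
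\[
\Sigma[\tilde F,\tilde v,\tilde s]\ge\Sigma[\tilde F,\tilde v,\hat s]\ge\Sigma[F_j,v_j,s_j]+(\tilde a-g)\eps .
\]
If $x_0$ is finite, we also have there
\[
(K_j-\tilde K)_{xx}\le0,\qquad (K_j)_x=\tilde K_x\le0,\qquad\lambda_j\ge\tilde\lambda.
\]
Whether $x_0$ is finite or not, Lemma~\ref{lem-K} now gives $\partial_t(K_j-\tilde K)(t,x_0)\ge(\rho+\tilde a-g)\eps$. It follows that
\[
E(t)=\eps(t)\exp\Big(-\int_0^t(\rho+\tilde a-g)\,d\tau\Big)
\]
has a nonnegative lower right Dini derivative at every $0<t<T$, so it is nondecreasing.

If $T<\infty$, then $E(T)=0$, because $\tilde v=v_j$ and $\tilde F\ge F_j$ at that time. If $T=\infty$, then (\ref{X}) gives
\[
\eps(t)\le\frac{e^{\tilde X(t)}}r\le C\exp\int_0^t(1+\tilde a)\,d\tau ,
\]
so that $E(t)\le Ce^{-(r-g)t}\to0$. In both cases, $\eps\equiv0$.

Now, let $d(t)=\int(\lambda_2-\tilde\lambda)\,dx$, which is locally bounded by Lemma~\ref{lem-haz}. As $\tilde F\le e^dF_2$ and $\tilde v\le v_2$, we have
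\[
\max(K_1,K_2)\le\tilde K\le e^{d}K_2 .
\]
By (\ref{lip}), this gives $\tilde A-A_2\le gd$. Lemma~\ref{lem-haz}, applied to $\tilde F$ and $F_2$, yields
\[
d(t)\le g\int_0^te^{\alpha_1(t-\tau)}d(\tau)\,d\tau ,
\]
whence $d\equiv0$. Therefore, $K_1\le K_2$, $\tilde s=s_2$ and $(\tilde F,\tilde v)=(F_2,v_2)$. This proves (\ref{order}).~$\Box$

\medskip
For $F\in\cP$, let $\cV[F]$, $\cK[F]$ and $\cB[F]$ be the values at $t=0$ of $v$, $K$ and $B$ for the infinite horizon solution that starts from $F$. Theorem~\ref{thm-comp} has the following consequence.

\begin{cor}\label{cor-feedback}
If $F_1\preceq F_2$, then $\cV[F_1]\ge\cV[F_2]$, $\cK[F_1]\le\cK[F_2]$ and $\cB[F_1]\le\cB[F_2]$. The maps $\cB$ and $e^{-x}\cV$ commute with translations. Any solution with an infinite horizon satisfies $v(t,\cdot)=\cV[F(t,\cdot)]$ and $B(t,\cdot)=\cB[F(t,\cdot)]$ at all times.
\end{cor}

\section{Tightness and the long time limits}\label{sec:tight}

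From now on, $\alpha_1>1$. In this section we show that the solutions, seen from $X(t)$, keep a bounded width, and we relate their tails to their speeds.

\subsection{Fronts}

A {\it front} is a solution defined for all $t\in\Rm$ such that
\[
\ell^-:=\liminf_{y\to+\infty}\ \inf_{t}\lambda(t,X(t)+y)>1,\qquad \ell^+:=\sup_{t,x}\lambda(t,x)<\infty .
\]
Its lower and upper mean speeds are
\[
c^-=\lim_{L\to\infty}\inf_t\frac{X(t+L)-X(t)}L,\qquad c^+=\lim_{L\to\infty}\sup_t\frac{X(t+L)-X(t)}L .
\]
The limits exist by super- and subadditivity.

\begin{lem}\label{lem-tight}
Let a solution satisfy $\lambda(t,X(t)+y)\ge\ell>1$ for $y\ge R$ and $t_0\le t\le t_1$, with $t_1\le T-1$. Then, for these $t$ and all $y$,
\be\label{tight}
F(t,X+y)\le Ce^{-\ell y},\qquad F(t,X-1)\ge\frac1C,\qquad 1-F(t,X+y)\le Ce^{y/C}+e^{-(t-t_0)/C},
\ee
where $C$ depends only on $\ell$, $R$, $\alpha$ and $\rho$. Moreover, for every front there is $C$ such that
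\be\label{left}
\lambda(t,X(t)+y)\le Ce^{y/4}.
\ee
\end{lem}
{\bf Proof.} The first bound follows from (\ref{haz}), and together with (\ref{half}) it gives the second. By (\ref{sat}), the function $u=1-F$ satisfies $u_t=u_{xx}-\alpha_1Fu$ for $y=x-X(t)\le-R_0$. Suppose that $\alpha_1F\ge b>0$ for $y\le-R_1$, with $R_1\ge R_0$. Since $\dot X\le1+\alpha_1$, the function $e^{\beta(y+R_1)}+e^{-b(t-t_0)}$ is a super-solution in that region, provided that $\beta>0$ and
\[
\beta^2+(1+\alpha_1)\beta\le b .
\]
Taking $R_1=R_0$ gives the third bound.

For a front, we let $t_0\to-\infty$ and find that $F\to1$ as $y\to-\infty$, uniformly in $t$. We may then repeat the argument with $b=0.9\alpha_1$ and $\beta=1/4$. Thus, $u\le Ce^{y/4}$, and the interior gradient estimate gives (\ref{left}).~$\Box$

Lemma~\ref{lem-tight} gives the following compactness. Consider a sequence of solutions with $X(0)=0$ that satisfy its hypothesis with the same $\ell$ and $R$, on time intervals that exhaust $\Rm$. By parabolic estimates, $F$, $w$, $\lambda$ and $\lambda_x$ converge locally uniformly along a subsequence. By (\ref{tight}), so do the integrals $X$, $K$, $G$ and $\dot X$. The limit is therefore a solution for all $t\in\Rm$.

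The {\it hull} of a front is the set of such limits of $(F,w)(t+t_n,x+X(t_n))$. Its elements are fronts that obey the same bounds, and their intervals $[\ell^-,\ell^+]$ and $[c^-,c^+]$ are contained in the original ones.

\subsection{A lower bound on the speed}

Let us fix $F_0$ with a tail exponent $\gamma$. We consider all solutions that start from $F_0$, with any $T$ and $w_T$, and all intervals $[t_1,t_2]$ with $t_1$, $t_2-t_1$ and $T-t_2$ at least $L$. Let $\uc$ and $\oc$ be the limits, as $L\to\infty$, of the infimum and the supremum of the mean speed of $X$ over these intervals. As $\dot X$ is bounded, for every $\delta>0$ all these solutions satisfy
\be\label{speeds}
(\uc-\delta)(t_2-t_1)-C_\delta\le X(t_2)-X(t_1)\le(\oc+\delta)(t_2-t_1)+C_\delta,\qquad0\le t_1\le t_2<T.
\ee

We will use the following observation. Suppose that the mean speed on $[t_1,t_2]$ is at most $c-\delta$. Then, the Lipschitz function $X(t)-ct$ drops by at least $\delta(t_2-t_1)$ on this interval. Hence,
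\be\label{sun}
\hbox{its maximum point is far from $t_2$, and its minimum point is far from $t_1$,}
\ee
both distances being at least $\delta(t_2-t_1)/C$.

\begin{prop}\label{prop-speed}
There is $\delta_0>0$, depending only on $\alpha$ and $\rho$, such that $\uc\ge2+\delta_0$.
\end{prop}
{\bf Proof.} Let
\[
D(t)=1+a(t)-\dot X(t)=\int_\Rm(a-G)e^{x-X}F\,dx\ge0 .
\]

{\bf Step 1. A small $D$ forces a fast growth.} Fix $\vartheta\in(0,1)$ such that $b:=\alpha_1(1-\vartheta)-1>0$. We claim that
\be\label{XD}
\dot X\ge2+b-C_1D,\qquad1\le t\le T-1,
\ee
with $C_1$ depending only on $\alpha$ and $\rho$. Fix $t$ and shift so that $X(t)=0$. If $F(t,-R_0)\le\vartheta$, then $a\ge1+b$ by (\ref{sat}), and (\ref{XD}) holds.

Otherwise, there is $x_1>-R_0$ with $F(t,x_1)=\vartheta/2$. As $f\le C$, (\ref{wlow}) gives $I(t,x_1)\ge1/C$. Thus, for $x\le-R_0$, we have
\[
a-G(t,x)\ge\int_{-R_0}^{x_1}Af\,d\xi\ge\frac\vartheta2\phi(1/C).
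\]
The measure $e^xFdx$ gives mass at least $\vartheta e^{-R_0}$ to this half-line. So $D$ is bounded below by a positive constant, and (\ref{XD}) holds if $C_1$ is large.

{\bf Step 2. A slow growth forces a small $D$.} Suppose that $\uc<2+\delta$, with $0<\delta<1$. By (\ref{sun}), there are arbitrarily long intervals inside $[1,T-1]$ on which, after a shift in $t$ and $x$,
\[
X(0)=0,\qquad X(t)\le(2+\delta)t,\qquad0\le t\le n .
\]
The function $U=e^xF$ solves $U_t=U_{xx}-2U_x+(1+G)U$. Let $\chi(y)=\sin^2(\delta y)$ on $[0,\pi/(2\delta)]$, extended by $0$ on the left and by $1$ on the right. Then, $\chi''-\delta\chi'\ge-3\delta^2\chi$. Define $R$ by $\alpha_1e^{-R}=\delta^2$, and set
\[
\Phi(t)=\int_\Rm U(t,x)\chi(x-(2+\delta)t-R)\,dx\le e^{X(t)}.
\]
On the support of the test function, (\ref{X}) gives $G\ge a-\alpha_1F\ge a-\delta^2$. Hence, $\dot\Phi\ge(1+a-4\delta^2)\Phi$. In addition, $\Phi(1)\ge1/C_\delta$, by (\ref{half}) and a comparison of $U$ with the solution of $U_t=U_{xx}-2U_x$. It follows that
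\[
\int_0^nD\,dt=\int_0^n(1+a)\,dt-X(n)\le4\delta^2n+C_\delta .
\]
We integrate (\ref{XD}) and let $n\to\infty$, to get $\delta\ge b-4C_1\delta^2$. This is impossible for small $\delta$.~$\Box$

\subsection{The tails of the limits}

A {\it long time limit} is a limit of $(F_n,w_n)(t+t_n,x+X_n(t_n))$, where the solutions $(F_n,w_n)$ start from $F_0$, and both $t_n$ and $T_n-t_n$ tend to infinity.

\begin{prop}\label{prop-limits}
Every such sequence has a convergent subsequence. Every long time limit is a front, with
\be\label{limits}
\uc\le c^-\le c^+\le\oc,\qquad\min(\gamma,\uc/2)\le\ell^-\le\ell^+\le\min(\gamma,\oc/2).
\ee
There is a long time limit with $c^-=\uc$ and $\ell^+\le\uc/2$, and there is one with $c^+=\oc$.
\end{prop}
{\bf Proof.} {\bf The lower bound.} Take any $\ell$ with $1<\ell<\min(\gamma,\uc/2)$, which is possible by Proposition~\ref{prop-speed}, and $\mu\in(0,1]$ with $2\ell+2\mu<\uc$. By (\ref{speeds}), if $L$ is large, then
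\be\label{Z}
Z(t)=\frac1L\int_t^{t+L}X(\tau)\,d\tau
\ee
satisfies $\dot Z\ge2\ell+2\mu$ and $X\le Z\le X+C$ for $t<T-L$. Choose $t_0>0$ with $e^{-2\alpha_1t_0}\gamma>\ell$. By (\ref{heat}) and Lemma~\ref{lem-heat-tail}, there is $R$, common to all the solutions, such that $\lambda(t_0,x)\ge\ell$ for $x\ge Z(t_0)+R$. We may also assume that $\alpha_1e^{-R}\le\mu^2$.

In the region $y=x-Z(t)-R>0$, set $\ul=\ell(1-e^{-\mu y})$. Since $B\le\alpha_1e^{-y-R}$, we have
\[
\ul_t-\ul_{xx}+2\ul\,\ul_x+B\ul\le-\ell\mu^2e^{-\mu y}+\ell\alpha_1e^{-y-R}\le0 .
\]
Therefore, the bounded function $W=f-\ul F$ satisfies $W_t\ge W_{xx}+(G-B-2\ul_x)W$. It is nonnegative at $t=t_0$ and at $y=0$. Thus, $\lambda\ge\ul$ for $t_0\le t<T-L$ and $y>0$. Now, Lemma~\ref{lem-tight} gives the compactness, and every limit has $\ell^-\ge\ell$.

{\bf The upper bound.} The bounds on $c^\pm$ follow from (\ref{speeds}). Next, (\ref{fan}), applied from the time $0$, and (\ref{speeds}) give $\ell^+\le\oc/2$. Since $\lambda$ is at most the hazard rate of $e^{t\Delta}F_0$, Lemma~\ref{lem-heat-tail} gives $\ell^+\le\gamma$.

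{\bf The extremal limits.} Take intervals as in the definition of $\uc$, with $L\to\infty$ and mean speeds tending to $\uc$. Let $t_n$ minimize $X_n(t)-(\uc+\delta_n)t$ on the $n$-th interval. If $\delta_n\to0$ slowly enough, (\ref{sun}) shows that the resulting limit satisfies
\[
X(0)-X(-\tau)\le\uc\,\tau\quad\hbox{for all }\tau>0.
\]
Hence, $c^-=\uc$. We apply (\ref{fan}) from the time $-\tau$, with $x'=X(-\tau)-1$, which is allowed by (\ref{tight}). Letting $\tau\to\infty$ gives $\ell^+\le\uc/2$. In the same way, maximizing $X_n(t)-(\oc-\delta_n)t$ on intervals with mean speeds tending to $\oc$, we get a limit with $X(0)-X(-\tau)\ge\oc\,\tau$, so that $c^+=\oc$.~$\Box$

\section{A Liouville theorem}\label{sec:liouville}

We call a front {\it regular}, with the exponent $\ell$, if $\ell^-=\ell^+=\ell$ and
\be\label{alt}
\hbox{either}\quad c^->2\ell\quad\hbox{or}\quad c^+\le2\ell .
\ee
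This property passes to the hull. In this section we show that the regular fronts are exactly the traveling waves.

\subsection{Monotonicity of the hazard rate}

\begin{lem}\label{lem-wave}
The hazard rate $\Lambda$ of a traveling wave of speed $c$ increases strictly to a limit $\ell\in(1,c/2]$, and
\be\label{wave}
a=\ell(c-\ell),\qquad(\ell-\Lambda(y))^2\le\frac{\ell+\alpha_1}y\quad\hbox{for }y>0.
\ee
In particular, every traveling wave is a regular front.
\end{lem}
{\bf Proof.} We have $X(t)=ct$, so $1\le c\le1+\alpha_1$. Letting $\tau\to\infty$ in (\ref{fan}) gives $\Lambda\le c/2$. The equation for $F$ reads
\[
\Lambda'=\Lambda^2-c\Lambda+G,
\]
so that $\Lambda''=(2\Lambda-c)\Lambda'+G'$, with $G'>0$. If $\Lambda'(y_0)\le0$, then $\Lambda'<0$ on $(-\infty,y_0)$. This is impossible, as $\Lambda$ is positive and integrable at $-\infty$. Thus, $\Lambda$ increases to a limit $\ell$, with $\ell^2-c\ell+a=0$. We have $\ell>1$ because $F\in\cP$. Finally,
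\[
\Lambda'=(\ell-\Lambda)(c-\ell-\Lambda)-(a-G)\ge(\ell-\Lambda)^2-\alpha_1e^{-y},
\]
and an integration over $(0,y)$ gives (\ref{wave}).~$\Box$

\begin{lem}\label{lem-mono}
For a regular front and any $R>0$, we have $\inf\{\lambda_x(t,x):~t\in\Rm,\ |x-X(t)|\le R\}>0$.
\end{lem}
{\bf Proof.} Suppose that the supremum of $\lambda(t,x)-\lambda(t,x')$ over $t\in\Rm$ and $x<x'$ is positive. Along a maximizing sequence, $x-X(t)$ is bounded below by (\ref{left}), and $x'-X(t)$ is bounded above because $\ell^-=\ell^+$. So the supremum is attained by an element of the hull. At the maximum, $\lambda_x$ vanishes at both points, and (\ref{haz}) gives $(B\lambda)(t,x)\le(B\lambda)(t,x')$. This is impossible, since $B$ is positive and nonincreasing.

Thus, $\lambda_x\ge0$. The equation for $\lambda_x$ has the positive source $-B_x\lambda$, so $\lambda_x>0$. This holds for every element of the hull, and the uniform bound follows by compactness.~$\Box$

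\subsection{Construction of the barriers}

Fix a regular front. We define $Z$ by (\ref{Z}) and choose $L$ and $\mu\in(0,1/8]$ according to the two cases in (\ref{alt}). In the first case, we require that $\dot Z\ge2\ell+2\mu$. In the second, we take $\mu=1/8$ and require that $\dot Z\le2\ell+\mu/4$. For a traveling wave, we simply take $Z=X$.

Let $y=x-Z(t)$, and let $\zeta(y)$ be a smooth positive function with
\[
\zeta=e^{\mu y}\quad\hbox{for }y\le-1,\qquad\zeta=2\pm e^{-\mu y}\quad\hbox{for }y\ge1 .
\]
The sign is plus in the first case and minus in the second. We also view $\zeta$ as a function of $(t,x)$. There is $c_0>0$ such that
\be\label{Lzeta}
\cL\zeta:=-\zeta''-(\dot Z-2\lambda)\zeta'+(2\lambda_x+B)\zeta\ge c_0e^{-\mu|y|}\quad\hbox{for large }|y|,
\ee
uniformly in $t$. Indeed, $\lambda_x>0$ everywhere. On the left, we have $B\to\alpha_1>\mu^2+(1+\alpha_1)\mu$. On the right, the first two terms equal $\pm\mu(\dot Z-2\lambda-\mu)e^{-\mu y}$, which is at least $\mu^2e^{-\mu y}/2$ for large $y$ in both cases.

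The barriers are
\[
\lambda^\pm(t,x)=(\lambda\pm\eps\zeta)(t,x\pm\sigma t).
\]

\begin{lem}\label{lem-barrier}
There are $R$, $N$ and $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and $\sigma\in\{0,N\eps\}$, and let $\tilde\lambda$ be the hazard rate of a front. Suppose that $\tilde\lambda\ge\lambda^-$, or that $\tilde\lambda\le\lambda^+$, in a strip $(t_1,t_0]\times\Rm$, with equality at $(t_0,x_0)$. Then, $\sigma=0$ and $|x_0-Z(t_0)|<R$. The same constants work for all elements of the hull of $\lambda$.
\end{lem}
{\bf Proof.} {\bf Step 1. The response of $\cB$.} Fix $t$, shift so that $Z(t)=0$, and set
\[
F^\pm(y)=\exp\Big(-\int_{-\infty}^y(\lambda\pm\eps\zeta)_+\,d\xi\Big).
\]
Then, $F^+\preceq F\preceq F^-$ and $|\log(F^\pm/F)|\le C\eps(1+y_+)$. By (\ref{tight}), there is $\ell'>1$ such that, for small $\eps$, we have $F^\pm\in\cP$ and
\[
0\le F^--F^+\le C\eps e^{-\ell'y_+}.
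\]
Corollary~\ref{cor-feedback} gives $\cV[F^-]\le v\le\cV[F^+]\le e^y/r$. It follows that
\[
\cK[F^-]-\cK[F^+]\le\int_\Rm\frac{e^\xi}{r}(F^--F^+)\,d\xi\le C\eps,\qquad\cK[F^+](y)\ge\int_y^\infty vF^+d\xi\ge\frac{e^{y_+}F^+(y)}{C}.
\]
For the last bound, we integrated over $[y_+,y_++1]$ and used (\ref{wlow}), (\ref{tight}) and the boundedness of $\lambda+\eps\zeta$. By (\ref{lip}), we conclude that
\be\label{response}
\cB[F^-]-\cB[F^+]\le\alpha_1(F^--F^+)+gF^+\,\frac{\cK[F^-]-\cK[F^+]}{\cK[F^+]}\le C\eps e^{-y_+}.
\ee

{\bf Step 2. The touching point.} We use the coordinate $y=x\pm\sigma t_0-Z(t_0)$. Note that $\cB[F^+]\le B\le\cB[F^-]$. If $\tilde\lambda\ge\lambda^-$, then $\tilde F\preceq F^-$, and $\tilde B-B\le C\eps e^{-y_+}$ by (\ref{response}). If $\tilde\lambda\le\lambda^+$, then $\tilde F\succeq F^+$, and $B-\tilde B\le C\eps e^{-y_+}$. A direct computation gives
\[
\lambda^\pm_t-\lambda^\pm_{xx}+2\lambda^\pm\lambda_x^\pm+B\lambda^\pm=\pm(\sigma\lambda_x+\eps\cL\zeta)+\sigma\eps\zeta'+2\eps^2\zeta\zeta' .
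\]
We compare this with (\ref{haz}) for $\tilde\lambda$ at the touching point, where $0<\tilde\lambda\le\lambda+\eps\zeta$. Using (\ref{left}), we obtain in both cases
\be\label{contact}
\sigma\lambda_x+\eps\cL\zeta\le C_2\eps\big[(\sigma+\eps)e^{-\mu|y|}+e^{-|y|/4}\big].
\ee
The constant $C_2$ does not depend on $\sigma$ or on small $\eps$.

We first choose $R$ so that (\ref{Lzeta}) holds and $c_0e^{-\mu|y|}\ge2C_2e^{-|y|/4}$ for $|y|\ge R$. By Lemma~\ref{lem-mono}, we may then choose $N$ so that $N\lambda_x+\cL\zeta>2C_2$ for $|y|\le R$. Finally, we take $\eps_0$ small enough for Step 1, with $(N+1)\eps_0<\min(1,c_0/(2C_2))$. Then, (\ref{contact}) fails if $|y|\ge R$, and it also fails if $|y|\le R$ and $\sigma=N\eps$. All the bounds used here pass to the hull.~$\Box$

\subsection{Comparison of the speeds}

The next proposition says that a thinner tail makes a front slower.

\begin{prop}\label{prop-FM}
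Consider a traveling wave with the exponent $\ell$ and the speed $c$. There are $N$ and $\eps_1>0$ such that, for $0<\eps\le\eps_1$, every front satisfies
\[
\ell^->\ell-\eps\ \Longrightarrow\ c^+\le c+N\eps,\qquad\quad\ell^+<\ell+\eps\ \Longrightarrow\ c^-\ge c-N\eps .
\]
In particular, $\ell^-\ge\ell$ implies $c^+\le c$, and $\ell^+\le\ell$ implies $c^-\ge c$.
\end{prop}
{\bf Proof.} Let $\Lambda$ be the hazard rate of the wave, and let $\tilde\lambda$ and $\tilde X$ refer to the front. We take $\eps_1\le\eps_0$ so small that $\eps_1\le\ell-\Lambda(1)$ and $\Lambda(0)>\eps_1\zeta(0)$.

Suppose that $\ell^->\ell-\eps$. The function $\Lambda-\eps\zeta$ is negative near $-\infty$ and is at most $\ell-\eps$ everywhere. Hence, there is $h$, independent of $t_0$, such that
\be\label{below}
\tilde\lambda(t,x)>(\Lambda-\eps\zeta)\big(x-\tilde X(t_0)-h-(c+N\eps)(t-t_0)\big)
\ee
holds at $t=t_0$. For the same reason, it holds for large $|x|$, locally uniformly in $t$. Lemma~\ref{lem-barrier} rules out a first touching point, so (\ref{below}) holds for all $t\ge t_0$. We evaluate it where the argument on the right vanishes, and use (\ref{left}) for $\tilde\lambda$. This gives
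\[
\tilde X(t)-\tilde X(t_0)\le(c+N\eps)(t-t_0)+C .
\]

Suppose now that $\ell^+<\ell+\eps$. The positive function $\Lambda+\eps\zeta$ tends to $\ell+2\eps$ at $+\infty$, and exceeds $\eps e^{\mu y}$ near $-\infty$. By (\ref{left}) and $\mu<1/4$, there is $h$, independent of $t_0$, such that
\[
\tilde\lambda(t,x)<(\Lambda+\eps\zeta)\big(x-\tilde X(t_0)+h-(c-N\eps)(t-t_0)\big)
\]
at $t=t_0$. As before, this persists for $t\ge t_0$. The left side exceeds $1$ at a fixed distance from $\tilde X(t)$, while $\Lambda+\eps\zeta$ vanishes at $-\infty$. Hence, $\tilde X(t)-\tilde X(t_0)\ge(c-N\eps)(t-t_0)-C$.~$\Box$

\subsection{The sliding argument}

\begin{lem}\label{lem-slide}
Let $\lambda$ be the hazard rate of a regular front with the exponent $\ell$. Let $\tilde\lambda$ be that of a front with $\tilde\ell^-\ge\ell$, such that $\tilde X-X$ is bounded. Then, there is $h\in\Rm$ such that
\[
\lambda^h(t,x):=\tilde\lambda(t,x+h)\ge\lambda(t,x)\quad\hbox{in }\Rm^2,
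\]
and such that $\lambda^h$ and $\lambda$, shifted by $(t_n,X(t_n))$ for some sequence $t_n$, have the same limit.
\end{lem}
{\bf Proof.} We first claim that $\lambda^h\ge\lambda$ everywhere as soon as
\be\label{two}
\lambda^h\ge\lambda\quad\hbox{for }|y|\le R,\qquad\hbox{and}\qquad\lambda^h\ge\lambda-\eps_0\zeta\quad\hbox{everywhere}.
\ee
Otherwise, $\eps=\sup(\lambda-\lambda^h)/\zeta$ lies in $(0,\eps_0]$. By (\ref{left}) and $\tilde\ell^-\ge\ell$, the positive part of this ratio tends to zero as $|y|\to\infty$, uniformly in $t$. After passing to the hulls, the supremum is thus attained. By Lemma~\ref{lem-barrier} with $\sigma=0$, this happens at a point with $|y|<R$, which contradicts (\ref{two}).

Both conditions in (\ref{two}) hold for large $h$. Indeed, by Lemma~\ref{lem-mono}, the supremum of $\lambda$ over $y\le\max(R,1)$ is less than $\ell$. Hence, so is the supremum of $\lambda-\eps_0\zeta$, and this function is negative for $y\le-R'$, with some $R'$. On the other hand, the inequality $\lambda^h\ge\lambda$ fails for very negative $h$, by (\ref{left}). Let $h$ be the smallest shift for which it holds.

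Suppose that the infimum of $\lambda^h-\lambda$ over $|y|\le R$ is positive. The derivative $\tilde\lambda_x$ is bounded by parabolic estimates, and $\zeta$ is bounded below by a positive constant for $y\ge-R'$. So (\ref{two}) holds for slightly smaller shifts, contrary to the choice of $h$. The infimum is therefore zero.

Along a minimizing sequence, we obtain limits of $\lambda^h$ and $\lambda$ whose difference $u\ge0$ vanishes at some point with $t=0$. By Corollary~\ref{cor-feedback}, it satisfies
\[
u_t-u_{xx}+2\lambda^hu_x+(2\lambda_x+B)u=\lambda^h(B-B^h)\ge0 .
\]
The strong maximum principle gives $u=0$ for $t\le0$, and the uniqueness in Theorem~\ref{thm-comp} gives $u=0$ for $t>0$.~$\Box$

\begin{thm}\label{thm-liouville}
Every regular front is a traveling wave, up to a shift. Two traveling waves with the same speed coincide.
\end{thm}
{\bf Proof.} Fix $\tau\ne0$ and apply Lemma~\ref{lem-slide} with $\tilde\lambda(t,x)=\lambda(t+\tau,x)$. We obtain $h_\tau$ such that
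\be\label{shift}
\lambda(t+\tau,x+h_\tau)\ge\lambda(t,x),
\ee
and an element of the hull for which this is an identity. That element has $X(t+\tau)=X(t)+h_\tau$, so both of its mean speeds equal $h_\tau/\tau$.

Suppose first that the front has $c^-=c^+=c$. Then, $h_\tau=c\tau$. Using (\ref{shift}) for $\tau$ and $-\tau$, we see that $\lambda$, and hence $F$, depends only on $x-ct$. So does $w$, by Corollary~\ref{cor-feedback}.

In general, the element of the hull obtained for $\tau=1$ is regular and has equal mean speeds. By the previous case, it is a wave with the exponent $\ell$. Proposition~\ref{prop-FM} now shows that $c^-=c^+$ for the original front, which is thus also a wave.

Finally, given two waves with the same speed, we apply Lemma~\ref{lem-slide}, taking for $\tilde\lambda$ the one whose exponent is not smaller. Both are invariant under the shifts by $(t_n,ct_n)$, so they are translates of each other. The normalization $X(0)=0$ makes them equal.~$\Box$

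\section{Selection of the balanced growth path}\label{sec:select}

\subsection{Proof of Theorem~\ref{thm-waves}}

Let $S$ be the set of the exponents of all traveling waves. By Lemma~\ref{lem-wave}, we have $S\subset(1,(1+\alpha_1)/2]$. Proposition~\ref{prop-FM} shows that the speed is a function $c(\ell)$ of the exponent, and that this function is continuous and nonincreasing on $S$. By Theorem~\ref{thm-liouville}, it is strictly decreasing, and each $\ell\in S$ corresponds to exactly one wave. The uniform bound in (\ref{wave}) and the compactness given by Lemma~\ref{lem-tight} show that $S$ is closed in $(1,\infty)$.

Given $\gamma\in(1,\infty)$, we apply Proposition~\ref{prop-limits} to $F_0=\min(1,e^{-\gamma x})$. If $2\gamma<\uc$, the long time limits are regular fronts with the exponent $\gamma$, so $\gamma\in S$. Thus, if $\gamma\notin S$, then $\uc\le2\gamma$. Propositions~\ref{prop-speed} and~\ref{prop-limits} give
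\be\label{dich}
\gamma\notin S\ \Longrightarrow\ 2\gamma\ge2+\delta_0,\hbox{ and some front has }\ell^+\le\gamma\hbox{ and }c^-\le2\gamma .
\ee
Let $\ell_*=\inf\big((1,\infty)\setminus S\big)$. By (\ref{dich}) and the closedness of $S$, we have $\ell_*>1$ and $(1,\ell_*]\subset S$. Set $c_*=c(\ell_*)$.

There are $\gamma_n\notin S$ that decrease to $\ell_*$. We compare the fronts in (\ref{dich}) with the wave of the exponent $\ell_*$, by Proposition~\ref{prop-FM}. This gives $2\gamma_n\ge c_*-o(1)$. As $c_*\ge2\ell_*$ by Lemma~\ref{lem-wave}, we conclude that
\[
c_*=2\ell_* .
\]
A wave with $\ell>\ell_*$ would have $c<c_*<2\ell$, contrary to Lemma~\ref{lem-wave}. Hence, $S=(1,\ell_*]$.

By (\ref{wave}), we have $c^2-4a=(c-2\ell)^2$. This vanishes at $\ell_*$, while $c(\ell)>c_*>2\ell$ for $\ell<\ell_*$. So the wave of speed $c_*$ is the only critical one. Since $a<\alpha_1$, we have $2<c_*<2\sqrt{\alpha_1}$.

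It remains to find the limit of $c(\ell)$ as $\ell\to1$. As $\Lambda\le\ell$, we have
\[
1\ge\int_{-R_0}^\infty e^yF\,dy\ge\frac{e^{-R_0}F(-R_0)}{\ell-1}.
\]
Thus, $F(-R_0)\to0$, and $a\to\alpha_1$ by (\ref{sat}). Therefore, $c(\ell)=\ell+a/\ell\to1+\alpha_1$. It follows that $c(\cdot)$ maps $(1,\ell_*]$ homeomorphically onto $[c_*,1+\alpha_1)$.~$\Box$

\subsection{Proof of Theorem~\ref{thm-main}}

We first show that $\uc\ge c_*$. Otherwise, Proposition~\ref{prop-limits} gives a front with $\ell^+\le\uc/2<\ell_*$ and $c^-=\uc<c_*$. This contradicts Proposition~\ref{prop-FM} for the critical wave.

If $\gamma<\ell_*$, then $\uc>2\gamma$. By (\ref{limits}), every long time limit is a regular front with the exponent $\gamma$.

If $\gamma\ge\ell_*$, then (\ref{limits}) shows that every long time limit has $\ell^-\ge\ell_*$. By Proposition~\ref{prop-FM}, it has $c^+\le c_*$. One of the limits has $c^+=\oc$, so $\oc\le c_*=2\ell_*$. Using (\ref{limits}) once more, we see that every limit has $\ell^-=\ell^+=\ell_*$ and $c^+\le2\ell_*$. It is thus a regular front with the exponent $\ell_*$.

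In both cases, Theorems~\ref{thm-liouville} and~\ref{thm-waves} show that the only long time limit is the wave $(F_c,w_c)$ of the statement. By the compactness in Proposition~\ref{prop-limits}, as $t\to\infty$ and $T-t\to\infty$, we have $\dot X(t)\to c$, and the shifted functions $F$, $w$ and $s$ converge to those of the wave. The convergence is locally uniform in $y$ and uniform in the terminal condition. The functions $F$ and $s$ are monotone with values in $[0,1]$, and their limits connect $1$ to $0$. Their convergence is therefore uniform in $y$.~$\Box$

\appendix

\section{Hazard rates for the heat equation}

The first lemma is a consequence of Hamilton's gradient estimate~\cite{Hamilton}, whose short proof on the line we include.

\begin{lem}\label{lem-ham}
Let $F\in\cP$ satisfy $F(x')\ge\vartheta>0$, and let $u=e^{\tau\Delta}F$. Then,
\[
-\frac{u_x}{u}\le\frac{(x-x')_+}{2\tau}+\frac{C_\vartheta}{\sqrt\tau}.
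\]
\end{lem}
{\bf Proof.} The number $q=-u_x(x)/u(x)$ is the mean of $h/(2\tau)$ under the probability measure
\be\label{tilt}
\frac{F(x-h)e^{-h^2/(4\tau)}}{u(x)\sqrt{4\pi\tau}}\,dh .
\ee
Jensen's inequality for $e^{qh}$ and the bound $F\le1$ give $e^{2\tau q^2}\le e^{\tau q^2}/u(x)$. Thus, $\tau q^2\le\log(1/u(x))$. With $z=(x-x')_+/(2\sqrt\tau)$, we also have $u(x)\ge\vartheta\pi^{-1/2}e^{-(z+1)^2}$, and the claim follows.~$\Box$

\begin{lem}\label{lem-heat-tail}
Let $F_0$ have the tail exponent $\gamma$, and let $q(t,x)$ be the hazard rate of $e^{t\Delta}F_0$. Then, $q(t,x)\to\gamma$ as $x\to+\infty$ for each $t>0$, and $\limsup_{t\to\infty}\sup_xq(t,x)\le\gamma$.
\end{lem}
{\bf Proof.} We use the measure (\ref{tilt}), with $F=F_0$ and $\tau=t$. If $\gamma<\infty$, the ratio $F_0(x-h)/F_0(x)$ is bounded by $C^{1+|h|}$ and tends to $e^{\gamma h}$. The first claim follows by dominated convergence. If $\gamma=\infty$, then for any $H>0$ the integral of $1+|h|$ over $h\le H$, against (\ref{tilt}), is at most $C_HF_0(x-H)/F_0(x-H-1)$. This tends to zero, so $q\to\infty$.

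For the second claim, let $\gamma<\gamma'<\infty$. Since $q(1,-\infty)=0$ and $q(1,+\infty)=\gamma$, the function
\[
\omega(x)=\exp\Big(-\int_{-\infty}^x(q(1,\xi)-\gamma')_+\,d\xi\Big)
\]
lies between two positive constants. We have $e^{-\gamma'x}\omega\preceq e^{\Delta}F_0$, and the heat flow preserves this relation. Hence, $q(1+\tau,\cdot)$ is at most the hazard rate of
\[
e^{\tau\Delta}(e^{-\gamma'x}\omega)=e^{-\gamma'x+\gamma'^2\tau}(e^{\tau\Delta}\omega)(x-2\gamma'\tau),
\]
which is bounded by $\gamma'+C/\sqrt\tau$.~$\Box$

\end{document}
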